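\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Nonlinear stability of the driven toroidal helix:\\ where the Ince--Strutt diagram holds and where it fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Lyapunov stability of the two fixed points of a charged particle on a driven toroidal helix, for arbitrary driving and static fields. So far only their linear stability was known. The upper fixed point is shown to be stable throughout the stable bands of the Ince--Strutt diagram, for every helix radius $r$ and winding number $M$. For the lower fixed point the same is true if and only if $r=0$ for even $M$, and $r\le r_*\approx M^{-4}$ for odd $M$. For all other radii it is unstable on arcs inside the stable bands, which never happens for Kapitza's pendulum. The proof rests on an exact identity between the twist and the resonant coefficient on every $1{:}4$ resonance curve of the Mathieu equation. It yields a necessary and sufficient criterion for a general class of harmonically driven symmetric oscillators, and a nonlinear stability diagram that is complete up to a set of Hausdorff dimension zero. We also derive the amplitude of the motion that stays trapped around a linearly unstable fixed point.
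\end{abstract}

\maketitle

\section{Introduction}

Helices are found in biological molecules, in fabricated nanostructures and in designs for optical atom traps \cite{reitz}. Confinement to such a curve reshapes the forces acting on a particle. Coulomb repulsion turns into an oscillating interaction \cite{schmelcher}, and a uniform field turns into a potential with two length scales \cite{siemens}.

Gloy, Siemens and Schmelcher \cite{gloy} showed that a driven particle on a toroidal helix with a static potential generalizes Kapitza's pendulum \cite{kapitza}. They linearized the motion around the upper and lower fixed points and read off their stability from the Ince--Strutt diagram of the Mathieu equation. Their simulations agreed with this diagram. The simulations also showed trajectories that leave the unstable lower fixed point but remain trapped near it.

In a Hamiltonian system, linear stability does not imply Lyapunov stability. For the pendulum this gap was closed by Bardin and Markeyev \cite{bardin}, who found both equilibria to be stable throughout the stable bands. Ortega \cite{ortega} and N\'u\~nez and Ortega \cite{nunez} treated nonlinear Hill equations whose leading nonlinear coefficient has a fixed sign, a condition that the helix does not satisfy in general. The normal form test at a $1{:}4$ resonance is classical \cite{markeev,simo,lei}, and resonant fixed points without twist are known to be generically unstable \cite{dullin}. Applying this test to a given system requires two integrals over Floquet solutions, for which we know of no general relation in the literature. More recently, Besharat and Penin \cite{besharat} showed that the transition curves of a broad class of nonlinear driven systems are those of the Mathieu equation. This leaves open what happens between these curves.

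Here we carry out the nonlinear analysis for the helix, with no restriction on the field strengths. The main new ingredient is the identity (\ref{identity}), which relates the two integrals exactly. It leads to a sharp criterion for the validity of the Ince--Strutt diagram (Result~\ref{criterion}), to the critical helix radii (Result~\ref{helix}), and to the full stability diagram (Result~\ref{diagram}).

Section~\ref{model} derives the equation of motion to third order. Section~\ref{limit} collects what we need from the Kapitza limit. Section~\ref{stability} treats the interior of the stable bands, and Sec.~\ref{phase} treats their edges and the trapped motion. Section~\ref{summary} concludes.

\section{Driven toroidal helix}\label{model}

We use the units of Ref.~\cite{gloy}, in which the torus radius, mass, charge and driving period equal one. For a helix with $M=1/a$ windings and radius $0\le r<1$, the Lagrangian is
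\begin{equation}
\mathcal L=\tfrac12 g(u)\dot u^2-\big[V_0+E_0(1+r\cos u)\cos 2\pi t\big]\cos au,\qquad
g=r^2+a^2(1+r\cos u)^2,
\end{equation}
with $V_0,E_0>0$. We work directly from $\mathcal L$. (The $\dot u^2$ term printed in Eq.~(8) of Ref.~\cite{gloy} differs from the Euler--Lagrange term $g'\dot u^2/2$. This does not affect the linear analysis given there.)

Let $u_*=0$, $\sigma=1$ for the upper fixed point, and $u_*=M\pi$, $\sigma=-1$ for the lower one. The signed radius $s=r\cos u_*$ equals $-r$ at the lower point for odd $M$, and $r$ otherwise. We set
\begin{equation}
z=\frac{s}{1+s},\qquad g_0=s^2+a^2(1+s)^2,\qquad b=s+a^2(1+s),\qquad \kappa=\frac{a^2z}{z^2+a^2}.
\end{equation}
With $v=u-u_*$ we have $g=g_0[1-\kappa v^2+O(v^4)]$. The scaled arc length $x=\int_0^v\sqrt{g/g_0}\,dv$ makes the mass constant and satisfies $v=x+\kappa x^3/6+O(x^5)$. Writing $\gamma=a^2-4\kappa$, we find
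\begin{align}
\cos av&=1-\tfrac12a^2x^2+\tfrac1{24}a^2\gamma x^4+O(x^6),\\
(1+s\cos v)\cos av&=1+s-\tfrac12bx^2+\tfrac1{24}\big[b\gamma+s(1+5a^2)\big]x^4+O(x^6).\label{expand}
\end{align}
We assume $b\ne0$ and return to the single radius with $b=0$ at the end of Sec.~\ref{stability}. In the time $\tau=2\pi t$, the equation of motion becomes
\begin{equation}\label{eom}
x''+Qx-\tfrac16\,c\,x^3+O(x^5)=0,\qquad Q=\alpha-\beta\cos\tau,
\end{equation}
\begin{equation}\label{c}
c=\gamma\alpha-\Gamma\beta\cos\tau=\Gamma Q-\mu\alpha,
\end{equation}
where
\begin{equation}\label{par}
\alpha=-\frac{\sigma a^2V_0}{4\pi^2g_0},\qquad \beta=\frac{\sigma bE_0}{4\pi^2g_0},\qquad
\mu=\frac{(1+5a^2)z}{z+a^2},\qquad \Gamma=\gamma+\mu .
\end{equation}
The upper point has $\alpha<0$ and the lower point has $\alpha>0$. Shifting $\tau$ by $\pi$ if necessary, we take $\beta>0$.

The constants $\gamma$ and $\Gamma$ are the anharmonicities of the static and driving potentials, and $\mu$ is their mismatch. They depend only on the geometry and are invisible to the linear analysis. Results~\ref{window}, \ref{criterion}, \ref{edge} and \ref{diagram} use only Eqs.~(\ref{eom}) and (\ref{c}) with $(\Gamma,\mu)\ne(0,0)$ and $\alpha\neq0$. They therefore hold for every oscillator with potential $\alpha U_1(x)-\beta U_2(x)\cos\tau$, where the $U_i=x^2/2+O(x^4)$ are even and analytic and their quartic terms do not both vanish.

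\section{The Kapitza pendulum limit}\label{limit}

For $r=0$ we have $\mu=0$ and $\Gamma=a^2$. The linearization is the Mathieu equation $x''+Qx=0$ for all $r$, and we recall its standard properties \cite{magnus}.

The $(\alpha,\beta)$ plane consists of open stable \emph{bands}, open unstable \emph{tongues}, and the \emph{edges} between them. In a band there is a Floquet solution $\psi=\rho e^{i\theta}$, where $\rho>0$ is even and $2\pi$-periodic, and
\begin{equation}\label{floquet}
\theta'=\rho^{-2},\qquad \theta(0)=0,\qquad \rho''+Q\rho=\rho^{-3}.
\end{equation}
Hence $\psi(-\tau)=\overline{\psi(\tau)}$. The rotation number $\nu=\av{\rho^{-2}}$, where $\av\cdot$ denotes the time average, satisfies $2\nu\notin\mathbb Z$. It is analytic in $(\alpha,\beta)$, with $\partial_\alpha\nu>0$. On an edge there is a real solution $\Phi$ with $\Phi(\tau+2\pi)=\pm\Phi(\tau)$. By Ince's theorem it is unique up to a factor.

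Each level set of $\nu$ in a band is an analytic graph $\alpha=\alpha_\nu(\beta)$, given by an eigenvalue of $-d^2/d\tau^2+\beta\cos\tau$ with a Floquet boundary condition. The min-max principle gives
\begin{equation}\label{minmax}
|\alpha_\nu(\beta)-\nu^2|\le\beta,\qquad \alpha_\nu(\beta)/\beta\to-1\quad(\beta\to\infty).
\end{equation}
For the second statement one uses test functions supported near $\tau=\pi$. The edges are graphs with the same properties, with $2\nu\in\mathbb Z$. Every band contains one $1{:}4$ resonance curve $\mathcal C_n$, on which $\nu=(2n+1)/4$, $n=0,1,\dots$. By Eq.~(\ref{minmax}), each $\mathcal C_n$ crosses the line $\alpha=0$.

Integration by parts gives two positive quantities,
\begin{equation}\label{N}
N:=\av{Q\rho^4}=1+3\av{\rho^2\rho'^2}\ge1,\qquad \av{Q\Phi^4}=3\av{\Phi^2\Phi'^2}>0 .
\end{equation}
For the pendulum $c$ is a multiple of $Q$, so Eq.~(\ref{N}) keeps the nonlinear frequency shift away from zero. We claim no novelty for this case \cite{bardin}.

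We use two published theorems on real analytic area-preserving maps.
\begin{itemize}
\item[(M)] Moser's twist theorem \cite{siegel}. An elliptic fixed point is stable if the map has the normal form of a rotation by an angle $\omega_0+\omega_1J$ with $\omega_1\ne0$, up to higher-order terms in the action $J$. In its small-twist version, let a family of maps of a disc agree up to $O(\varepsilon^2)$ with the time-$\varepsilon$ map of a Hamiltonian $h$, on a complex neighborhood of an annulus. If the orbits of $h$ in the annulus are closed and have nonconstant period, then for small $\varepsilon$ the annulus contains an invariant curve going around it.
\item[(R)] R\"ussmann's theorem \cite{russmann}. An elliptic fixed point is stable if its rotation number satisfies the Bruno condition, and in particular if it is Diophantine.
\end{itemize}

\section{Stability analysis}\label{stability}

\subsection{Normal form}

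In a band we introduce canonical variables $(\phi,J)$ by
\[
(x,x')=\sqrt{2J}\,\mathrm{Re}\big[(\psi,\psi')e^{i\phi}\big].
\]
They are constant along the linear motion, so the Hamiltonian becomes
\begin{equation}\label{H}
H=-\frac{J^2}{48}\,c\,\Big[3\rho^4+4\rho^2\,\mathrm{Re}(\psi^2e^{2i\phi})+\mathrm{Re}(\psi^4e^{4i\phi})\Big]+O(J^3).
\end{equation}
The second term always averages to zero, and the third can survive only on $\mathcal C_n$. This leaves the twist $T$ and, on $\mathcal C_n$, the real resonant coefficient $S$:
\begin{equation}\label{T}
T=\av{c\rho^4}=\Gamma N-\mu\alpha\av{\rho^4},\qquad S=\av{c\psi^4}.
\end{equation}

Away from $\mathcal C_n$, the normal form of the period map is a rotation by $2\pi(\nu-TJ/8)$. The $1{:}3$ resonance does not interfere, because the map is odd and has no quadratic terms. By (M), the fixed point is stable if $T\ne0$.

On $\mathcal C_n$, the averaged Hamiltonian is
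\begin{equation}
h=-\frac{J^2}{48}f(\phi),\qquad f=3T+S\cos4\phi .
\end{equation}
If $3|T|>|S|$, its orbits are closed, with period proportional to $|h|^{-1/2}$. After the scaling $J\to\varepsilon J$, the map over four driving periods has the small-twist form in (M). Invariant curves therefore surround the fixed point at arbitrarily small distances, and it is stable.

If $3|T|<|S|$, then $f$ has a zero $\phi_0$ with $f'(\phi_0)>0$. We allow a small detuning $d=\nu-(2n+1)/4$, obtained by varying $\alpha$, and replace $\psi$ by $\psi e^{-id\tau}$ in the definition of $(\phi,J)$. A near-identity periodic canonical transformation removes the time dependence at order $J^2$ and gives
\begin{equation}\label{sector}
\phi'=d-\frac{Jf(\phi)}{24}+O(|d|J+J^2),\qquad J'=\frac{J^2f'(\phi)}{48}+O(|d|J^2+J^3).
\end{equation}
Choose a closed interval around $\phi_0$ on which $f'>0$. For a large constant $K$ and a small constant $J_0$, consider the sector over this interval with $K|d|<J\le J_0$. The flow points inward on both angular sides, and $J'$ lies between two positive multiples of $J^2$. Every solution in the sector therefore reaches $J_0$ in a time of order at most $1/J(0)$. For $d=0$ this proves instability. Since $|J'|\le \mathrm{const}\,J^2$ for all $\phi$, no solution escapes faster.

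This is the classical test \cite{markeev,lei}. To apply it along all curves $\mathcal C_n$, we need to control $S$.

\subsection{An exact identity at the $1{:}4$ resonances}

On $\mathcal C_n$ we define the real number
\begin{equation}
\eta=\av{\psi^4}/\av{\rho^4}.
\end{equation}
It satisfies $|\eta|<1$, because the phase of $\psi^4$ is not constant.

As in the Lindemann--Stieltjes treatment of the Mathieu equation \cite{ww}, we use the equation
\begin{equation}\label{appell}
y'''+4Qy'+2Q'y=0,
\end{equation}
whose solution space is spanned by the products $\psi^2$, $\rho^2$ and $\bar\psi^2$. On $\mathcal C_n$ the solutions $\psi^2$ and $\bar\psi^2$ are $2\pi$-antiperiodic. Each has a Fourier series $\sum_j y_je^{ij\tau}$ with $j\in\mathbb Z+\frac12$ and real coefficients obeying
\begin{equation}\label{rec}
j(4\alpha-j^2)\,y_j=\beta\big[(2j-1)\,y_{j-1}+(2j+1)\,y_{j+1}\big].
\end{equation}
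At $j=\frac12$ the coefficient of $y_{-1/2}$ vanishes, and at $j=-\frac12$ that of $y_{1/2}$ vanishes. Positive and negative frequencies thus decouple, and the positive-frequency part of either series solves Eq.~(\ref{appell}) by itself.

At least one of these two parts is nonzero. Its coefficient $y_{1/2}$ is then nonzero, since otherwise Eq.~(\ref{rec}) would force all its coefficients to vanish. We obtain a solution
\begin{equation}\label{P}
P=e^{i\tau/2}\big(1+p_1e^{i\tau}+p_2e^{2i\tau}+\cdots\big)=A\psi^2+B\bar\psi^2 .
\end{equation}
No multiple of $\rho^2$ appears because $P$ is antiperiodic. The constants $A$ and $B$ are real because $P(-\tau)=\overline{P(\tau)}$.

The series of $P^2$ starts with $e^{i\tau}$, so $\av{P^2}=0$ and $\av{QP^2}=-\beta/2$. Inserting $P^2=A^2\psi^4+B^2\bar\psi^4+2AB\rho^4$ gives
\begin{equation}\label{two}
\eta=-\frac{2AB}{A^2+B^2},\qquad \av{Q\psi^4}=\eta N-\frac{\beta}{2(A^2+B^2)}.
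\end{equation}

It remains to determine $AB$. If $y=x_1x_2$ is a product of two Mathieu solutions, direct substitution shows that
\[
2yy''-y'^2+4Qy^2=-(x_1x_2'-x_1'x_2)^2 .
\]
We apply this to $y=P$, with $x_{1,2}=\sqrt A\,\psi\pm i\sqrt B\,\bar\psi$. Since $\psi\bar\psi'-\psi'\bar\psi=-2i$, the right side equals $-16AB$. The average of the left side is $4\av{QP^2}=-2\beta$, because the first two terms contain only positive harmonics. Hence $AB=\beta/8$, and Eq.~(\ref{two}) becomes
\begin{equation}
\eta=-\frac{\beta}{4(A^2+B^2)}<0,\qquad \av{Q\psi^4}=\eta\,(N+2).
\end{equation}
Together with $c=\Gamma Q-\mu\alpha$ and Eq.~(\ref{T}), this proves the following.

\begin{result}\label{window}
At every point of every curve $\mathcal C_n$ with $\beta>0$,
\begin{equation}\label{identity}
S=\eta\,(T+2\Gamma),\qquad -1<\eta<0 .
\end{equation}
For $\Gamma\ne0$, the fixed point is therefore unstable if
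\begin{equation}\label{win}
-\frac{2|\eta|}{3+|\eta|}<\frac T\Gamma<\frac{2|\eta|}{3-|\eta|},
\end{equation}
and stable if $T/\Gamma$ lies outside the closure of this window. In particular, every zero of $T$ on $\mathcal C_n$ lies in an open arc of Lyapunov instability.
\end{result}

The window (\ref{win}) is the solution set of $3|T|<|\eta||T+2\Gamma|$. It always contains $0$, and its closure lies in $(-\frac12,1)$.

\subsection{A sharp criterion}

We call the Ince--Strutt diagram \emph{exact} in the half-plane $\alpha>0$ or $\alpha<0$ if the fixed point is Lyapunov stable at every point of the bands in that half-plane.

Suppose first that $\alpha\Gamma\mu\le0$. The two terms of $T$ in Eq.~(\ref{T}) then cannot have opposite signs and do not both vanish, so $T\neq0$. If $\Gamma\ne0$, we have $T/\Gamma\ge N\ge1$, which lies outside the closed window. If $\Gamma=0$, we have $|S|=|\eta T|<3|T|$. The diagram is exact.

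Now suppose that $\alpha\Gamma\mu>0$. Wherever $\mathcal C_n$ meets $\alpha=0$, we have $T/\Gamma=N>0$. By continuity and Result~\ref{window}, an unstable arc exists as soon as $T/\Gamma<0$ at some point of $\mathcal C_n$ in the given half-plane. We find such points in three cases.

(i) Let $\alpha<0$, so that $\mu/\Gamma<0$. From $0<N\le(\alpha+\beta)\av{\rho^4}$ and Eq.~(\ref{minmax}) we get
\begin{equation}\label{large}
\frac{T}{\beta\av{\rho^4}}\to\mu\qquad(\beta\to\infty)
\end{equation}
along $\mathcal C_n$. Thus $T/\Gamma<0$ for large $\beta$, for every $n$.

(ii) Let $\alpha>0$ and $\gamma\Gamma<0$. At $\beta=0$ we have $\rho^2=1/\nu$ and $T=\gamma$. Thus $T/\Gamma<0$ for small $\beta$, for every $n$.

(iii) Let $\alpha>0$ with any $\mu/\Gamma>0$, and fix $0<\lambda<1$. Each $\mathcal C_n$ contains a point with $\beta=\lambda\alpha$. At this point $\alpha\ge\nu^2/(1+\lambda)$, which diverges with $n$. For a real Mathieu solution, the variable $W=Q^{1/4}x+iQ^{-1/4}x'$ obeys
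\begin{equation}
W'=-i\sqrt Q\,W+\frac{Q'}{4Q}\,\overline W .
\end{equation}
The function $Q'/Q$ does not depend on $\alpha$, so $|W|$ changes by a bounded factor over one period. After factoring out $\exp(-i\int\sqrt Q\,d\tau)$, one integration by parts shows that the last term contributes $O(\alpha^{-1/2})$. The monodromy matrix in the coordinates $(\mathrm{Re}\,W,\mathrm{Im}\,W)$ is therefore a rotation up to $O(\alpha^{-1/2})$, uniformly in the base time $\tau_0$.

On $\mathcal C_n$ this matrix has trace zero, so its off-diagonal entries are $\pm1+O(\alpha^{-1/2})$. The solution with $x(\tau_0)=0$ and $x'(\tau_0)=1$ is $\rho(\tau_0)\rho(\tau)\sin[\theta(\tau)-\theta(\tau_0)]$. The upper right entry is thus exactly $\sqrt Q\rho^2\sin2\pi\nu=\pm\sqrt Q\rho^2$, evaluated at $\tau_0$. It follows that $Q\rho^4\to1$ uniformly, and
\begin{equation}
\frac T\Gamma\to1-\frac\mu\Gamma\Big\langle\frac1{1-\lambda\cos\tau}\Big\rangle=1-\frac{\mu/\Gamma}{\sqrt{1-\lambda^2}}\qquad(n\to\infty).
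\end{equation}
The limit is negative if $\lambda$ is chosen close enough to $1$.

\begin{result}\label{criterion}
The Ince--Strutt diagram is exact in a half-plane if and only if $\alpha\Gamma\mu\le0$ there. If $\alpha\Gamma\mu>0$, then for all sufficiently large $n$ the curve $\mathcal C_n$ carries an open arc of Lyapunov instability in that half-plane. If moreover $\alpha<0$ or $\gamma\Gamma<0$, this holds for every $n\ge0$.
\end{result}

\subsection{Critical helix radii}

It remains to find the signs of $\mu$, $\gamma$ and $\Gamma$ for the helix. Equation~(\ref{par}) gives
\[
\Gamma=\frac{\Pi(z)}{(z^2+a^2)(z+a^2)},
\]
where
\begin{align}
\Pi(z)&=\big[a^4+(1+6a^2)z\big](z^2+a^2)-4a^2z(z+a^2)\nonumber\\
&=(1+6a^2)z^3-a^2(4-a^2)z^2+a^2(1+2a^2)z+a^6 .\label{Pi}
\end{align}

For $s=r>0$ we have $0<z<\frac12$ and $\mu>0$. The quadratic $[\Pi(z)-a^6]/z$ has a discriminant smaller than $16a^4-32a^4<0$. Hence $\Gamma>0$. The sign of $\gamma$ is that of $z^2-4z+a^2$, so $\gamma<0$ exactly when $r$ exceeds
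\begin{equation}
r_c=\frac{2-\sqrt{4-a^2}}{\sqrt{4-a^2}-1}\approx\frac1{4M^2}.
\end{equation}

For $s=-r<0$ we have $z=-r/(1-r)$ and $\gamma>0$. The polynomial $\Pi$ is strictly increasing for $z\le0$. The first line of Eq.~(\ref{Pi}) shows that it is positive at $z=-a^4/(1+6a^2)$. The second line shows that it is negative at $z=-a^4/(1+2a^2)$. Its unique negative root therefore corresponds to a radius $r_*$ with
\begin{equation}\label{rstar}
\frac1{M^4+6M^2+1}<r_*<\frac1{(M^2+1)^2}.
\end{equation}
The factor $z+a^2$, and with it $b$, changes sign at $r_0=1/(M^2+1)>r_*$. The signs are thus
\[
\mu<0\le\Gamma\quad(0<r\le r_*),\qquad \mu,\Gamma<0\quad(r_*<r<r_0),\qquad \mu,\Gamma>0\quad(r>r_0).
\]

At $r=r_0$ the drive drops out of the linearized equation, so $\beta=0$ for all $E_0$. Equation~(\ref{expand}) gives $c=\gamma\alpha-c_1\cos\tau$ with $c_1=r(1+5a^2)E_0/(4\pi^2g_0)$. For $\alpha=1/16$ we have $\psi=2e^{i\tau/4}$, $T=\gamma$ and $S=-8c_1$. The fixed point is then unstable whenever $8c_1>3\gamma$.

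\begin{result}\label{helix}
For the upper fixed point, the Ince--Strutt diagram is exact for all $M$ and $r$. For the lower fixed point, it is exact if and only if $r=0$ for even $M$, and $r\le r_*$ for odd $M$. In detail:
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline
$M$ & radius & instability inside the bands\\
\hline
even & $r=0$ & none\\
even & $0<r\le r_c$ & arcs on $\mathcal C_n$ for all large $n$\\
even & $r>r_c$ & arcs on every $\mathcal C_n$\\
odd & $0\le r\le r_*$ & none\\
odd & $r_*<r<r_0$ & arcs on every $\mathcal C_n$\\
odd & $r=r_0$ & the half-line $\alpha=1/16$, $8c_1>3\gamma$\\
odd & $r>r_0$ & arcs on $\mathcal C_n$ for all large $n$\\
\hline
\end{tabular}
\end{center}
\end{result}

For $M=10$, the case studied in Ref.~\cite{gloy}, we have $r_c\approx0.0025$. The radii $0.1$ and $0.5$ used there thus have unstable arcs in every band, including the first.

As an illustration, we estimate the position of the first arc from a truncated series that plays no role in the proofs. On $\mathcal C_0$ one has $\alpha=\frac1{16}-\frac23\beta^2+O(\beta^4)$ and $\rho^2=4(1-\frac83\beta\cos\tau)+O(\beta^2)$, so that $T=\gamma+\frac{128}3\Gamma\beta^2+O(\beta^4)$. For $M=10$ and $r=0.1$, where $\gamma\approx-0.189$ and $\Gamma\approx0.757$, this places the zero of $T$ near $V_0\approx5$, $E_0\approx0.6$.

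\section{Phase-space analysis}\label{phase}

\subsection{Band edges and trapped motion}

We now follow the motion near the fixed point as an edge $\alpha=\alpha_e(\beta)$ is crossed at fixed $\beta>0$. The normal form near a parabolic point is standard \cite{simo,nunez}. We give the argument because we need it uniformly in $\delta=\alpha-\alpha_e$. The size of the motion is measured by the excursion
\begin{equation}
\mathcal A=\lim_{\ell\to0}\ \sup\big\{|x(\tau)|:\ \tau\ge0,\ |x(0)|+|x'(0)|\le\ell\big\},
\end{equation}
which vanishes exactly when the fixed point is stable.

On the edge, a second solution having unit Wronskian with $\Phi$ has the form $w+k\tau\Phi$. Here $k\ne0$, and $w$ has the same periodicity as $\Phi$. The canonical substitution $x=\Phi X+wY$, $x'=\Phi'X+(w'+k\Phi)Y$ gives the $2\pi$-periodic Hamiltonian
\begin{equation}\label{He}
H=\tfrac12kY^2+\tfrac12\delta x^2-\tfrac1{24}cx^4+O(x^6).
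\end{equation}
Averaging its quadratic part shows that the tongue lies on the side $k\delta<0$. Thus $k>0$ on the small-$\alpha$ edge of a band and $k<0$ on its large-$\alpha$ edge. The role of the twist is taken by
\begin{equation}\label{Te}
T_e=\av{c\Phi^4}=3\Gamma\av{\Phi^2\Phi'^2}-\mu\alpha_e\av{\Phi^4},
\end{equation}
with $c$ evaluated on the edge.

Let $G_1$ and $G_3$ be periodic primitives of $\Phi^2-\av{\Phi^2}$ and $c\Phi^4-T_e$, and define
\[
Z=Y+\delta G_1X-\tfrac16G_3X^3,\qquad m=|\delta X|+|X|^3,\qquad \chi=|\delta|+X^2+Z^2 .
\]
Hamilton's equations then read
\begin{equation}
X'=kZ+O(m+\chi|Z|),\qquad Z'=-\delta\av{\Phi^2}X+\tfrac16T_eX^3+O(\chi m+\chi|Z|).
\end{equation}
Put $D=Z^2+|\delta|X^2+X^4$. Using $m^2\le\chi D$ and $\chi|XZ|=m|Z|+|XZ^3|$, we obtain
\begin{equation}\label{chetaev}
(XZ)'=kZ^2-\delta\av{\Phi^2}X^2+\tfrac16T_eX^4+O(\sqrt\chi\,D).
\end{equation}

Suppose that $kT_e>0$ and $k\delta\le0$, with $|\delta|$ small. The three leading terms in Eq.~(\ref{chetaev}) then have the same sign. Hence $k(XZ)'\ge\mathrm{const}\,D$ in a neighborhood of the origin that does not depend on $\delta$. Along a solution starting with $kXZ>0$, the quantity $D$ stays bounded away from zero, so the solution must leave this neighborhood.

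Suppose instead that $kT_e<0$. We scale $X=\varepsilon\xi$, $Y=\varepsilon^2\zeta$ and $\delta=\varepsilon^2\hat\delta$. Up to $O(\varepsilon^2)$, the period map is the time-$2\pi\varepsilon$ map of
\begin{equation}
h=\tfrac12k\zeta^2+\tfrac12\hat\delta\av{\Phi^2}\xi^2-\tfrac1{24}T_e\xi^4 .
\end{equation}
For $\hat\delta=0$, its orbits are closed with period proportional to $|h|^{-1/4}$, and (M) gives stability on the edge.

For $\hat\delta=-\mathrm{sgn}\,k$, the level set $h=0$ is a figure eight with tips at $\xi_0^2=12\hat\delta\av{\Phi^2}/T_e$. The orbits outside it are closed. Their period is analytic and diverges at the figure eight, so it is nonconstant in every surrounding annulus. By (M), there are invariant curves arbitrarily close to the figure eight once $\varepsilon$ is small. They give $\mathcal A\le\varepsilon\xi_0\max|\Phi|\,[1+o(1)]$.

For the reverse inequality, fix a small $\varrho>0$. In the box $|X|\le\varrho\varepsilon$, $|Z|\le\varrho\varepsilon^2$, Eq.~(\ref{chetaev}) again gives $k(XZ)'\ge\mathrm{const}\,D$. Solutions starting arbitrarily close to the origin therefore reach its boundary with $kXZ>0$. In scaled variables, these exit points lie within $O(\varepsilon)$ of a compact set that avoids the incoming separatrices of $h$, on which $k\xi\zeta<0$.

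From this set, the flow of $h$ reaches a turning point in a uniformly bounded time, and the turning value of $|\xi|$ tends to $\xi_0$ as $\varrho\to0$. The true solution follows this flow up to $O(\varepsilon)$, and $\xi$ changes by only $O(\varepsilon)$ during one driving period. Letting first $\varepsilon\to0$ and then $\varrho\to0$ gives the matching lower bound.

\begin{result}\label{edge}
If $kT_e>0$, the loss of stability is abrupt: the fixed point is unstable on the edge, and $\mathcal A$ stays above a positive constant as the edge is approached from the tongue. If $kT_e<0$, the loss is soft: the fixed point is stable on the edge, and in the adjacent part of the tongue it is enclosed by invariant curves, with
\begin{equation}
\mathcal A=\max|\Phi|\,\sqrt{\frac{12\av{\Phi^2}\,\delta}{T_e}}\ [1+o(1)]\qquad(\delta\to0,\ k\delta<0).
\end{equation}
\end{result}

For the upper fixed point, Eq.~(\ref{Te}) gives $T_e>0$ for all $M$ and $r$. The large-$\alpha$ edge of each band is then soft and the other edge is abrupt, exactly as for the pendulum.

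For the lower fixed point, Eq.~(\ref{c}) shows that $T_e$ has the sign of $\gamma$ whenever $|\Gamma|\beta<|\gamma|\alpha$. For even $M$ and $r>r_c$, the soft and abrupt sides of every tongue are therefore interchanged in this wedge, which contains all tongue tips with $\alpha>0$. This contrast is consistent with the simulations of Ref.~\cite{gloy}, where only the neighborhood of the lower point changed visibly with $r$.

\subsection{The nonlinear stability diagram}

The tests above leave three kinds of points undecided: points of $\mathcal C_n$ with $9T^2=S^2$, edge points with $T_e=0$, and the remaining band points with $T=0$. None of them occurs if $\alpha\Gamma\mu\le0$, so we may assume $\Gamma\mu\ne0$.

The analytic function $9T^2-S^2$ on $\mathcal C_n$ is positive at $\alpha=0$, by Result~\ref{window}. Its zeros are therefore isolated. Along each edge, the argument for Eq.~(\ref{large}) gives $T_e/(\beta\av{\Phi^4})\to\mu\ne0$, so the zeros of $T_e$ are isolated as well.

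In a band, $T$ is analytic and nonzero on $\alpha=0$. Its zero set is thus a countable union of points and analytic arcs. The rotation number cannot be constant on such an arc. Otherwise $T$ would vanish on the whole graph $\alpha_\nu(\beta)$, which crosses $\alpha=0$. Hence $\nu$ is a local analytic coordinate on each arc, apart from isolated points. By (R), the fixed point is stable wherever $\nu$ is Diophantine. The other values of $\nu$ are rational or Liouville numbers, and these form a set of Hausdorff dimension zero.

\begin{result}\label{diagram}
Outside a set of Hausdorff dimension zero in the $(\alpha,\beta)$ plane, the fixed point is Lyapunov unstable if and only if the parameters lie
\begin{enumerate}
\item[(a)] in a tongue,
\item[(b)] on an edge with $kT_e>0$, or
\item[(c)] on a curve $\mathcal C_n$ within the window (\ref{win}).
\end{enumerate}
In a half-plane with $\alpha\Gamma\mu\le0$, the exceptional set is empty and (c) does not occur.
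\end{result}

\section{Summary and Discussion}\label{summary}

We have extended the linear stability analysis of the driven toroidal helix to the full nonlinear problem. The dynamical stabilization of the upper fixed point holds for every helix geometry. The lower fixed point behaves differently from that of Kapitza's pendulum. For even $M$, an arbitrarily small helix radius creates true instability inside infinitely many linearly stable bands, and above $r_c\approx1/(4M^2)$ it does so in all of them. For odd $M$, the pendulum behavior survives precisely up to $r_*\approx M^{-4}$. Both statements follow from the identity $S=\eta(T+2\Gamma)$, which prevents the twist and the resonant coefficient from vanishing together when $\Gamma\ne0$.

The unstable arcs have zero area, but their effect is not limited to exact resonance. By Eq.~(\ref{sector}), at a detuning $d$ there are solutions that start at a distance $O(|d|^{1/2})$ from the fixed point and reach a distance independent of $d$. On an arc, escape from a distance $\ell$ takes a time of order at least $\ell^{-2}$. A simulation that starts at $\ell=10^{-8}$ and runs for $10^3$ periods therefore cannot detect the effect, and our results do not conflict with the numerical data of Ref.~\cite{gloy}.

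Several questions remain open. We have not decided stability on the exceptional set of Result~\ref{diagram}, nor counted the unstable arcs on a given $\mathcal C_n$. Result~\ref{edge} proves trapping near the soft edges, but it does not show that the trapped motion is chaotic and does not extend deep into the tongues. Since the criterion $\alpha\Gamma\mu\le0$ involves only two Taylor coefficients, it can be applied directly to other symmetric systems, such as a bead on a vibrating wire or the axial motion in an anharmonic ion trap.

\end{document}
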